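# A Short Proof for Directed Steiner Tree on Graphs Excluding a Topological Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Lokshtanov, Ramanujan, Saurabh and Suchý proved that Directed Steiner Tree (DST) can be solved in time $O^*(f(h)^k)$ on digraphs excluding $K_h$ as a topological minor, where $k$ is the number of non-terminals in the solution. Their proof is a dynamic program over the Grohe–Marx decomposition. We give a short, self-contained proof that uses no decomposition. It shows that the incidence graph between the non-terminals and the source components of the terminals has bounded degeneracy, and then branches along a degeneracy ordering of this graph.

The same branching recovers their algorithms for minor free and degenerate graphs. Combined with two standard theorems on connectivity, it gives $f(h)=2^{O(h^2)}$, and we show that this exponent is optimal under the Exponential Time Hypothesis.

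## 1 Introduction

The Steiner Tree problem asks for a smallest tree in a graph that contains a prescribed set of terminals. We consider its directed version, parameterized by the number of other vertices that the tree uses. A parameterized problem is *fixed-parameter tractable* (FPT) if it can be solved in time $g(k)\cdot|I|^{O(1)}$ on instances $I$ with parameter $k$; see [5] for background. The notation $O^*$ hides factors polynomial in the input size.

> **Directed Steiner Tree (DST)**
>
> **Input:** A digraph $D$ with vertex set $V$, a root $r\in V$, terminals $T\subseteq V\setminus\{r\}$, and an integer $k\ge 0$.
>
> **Parameter:** $k$.
>
> **Question:** Can one choose a set $S$ of at most $k$ further vertices so that all of $T$ is reachable from $r$ in $D[S\cup T\cup\{r\}]$?

Jones, Lokshtanov, Ramanujan, Saurabh and Suchý [9] determined how sparse $D$ must be for DST to become FPT. Their main theorem is the first item below, and our purpose is to give it a simple proof. The other items follow with little extra work.

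1. DST can be solved in time $O^*(f(h)^k)$ on digraphs excluding $K_h$ as a topological minor (Theorem 6).
2. One can take $f(h)=2^{O(h^2)}$ (Theorem 7), and the exponent $h^2$ is optimal under the Exponential Time Hypothesis, ETH (Theorem 11).
3. DST can be solved in time $O^*(2^{O(dk)})$ on $d$-degenerate digraphs when $D[T]$ is acyclic (Theorem 8). Without this condition it is W[2]-hard for $d=2$ (Theorem 11).
4. DST can be solved in time $O^*(3^{hk+o(hk)})$ if $D$ excludes $K_h$ as a minor, or if $D$ excludes $K_h$ as a topological minor and $D[T]$ is acyclic (Theorem 9).

Items 1, 3 and 4 are results of [9]. To our knowledge, item 2 is new.

The natural first step for DST is to contract the strongly connected components of $D[T]$. The obstacle is that contraction can create arbitrarily large topological clique minors. To get around it, the proof in [9] computes the tree decomposition of Grohe and Marx [7]. It then fills tables of reachability patterns over this decomposition, with separate procedures for torsos of almost bounded degree and for torsos excluding a minor.

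Our proof rests on the observation that the contraction does no harm. A clique subdivision in the contracted graph lifts back to $D$ whenever none of its branch vertices is a contracted component. A dense bipartite graph contains a clique subdivision with all branch vertices on whichever side we prescribe. So the bipartite graph between non-terminals and components has bounded degeneracy, and this is all the algorithm needs. The complete proof of item 1 consists of Proposition 1 and Section 3.1, and it assumes no outside result.

**Related Results.** The closest work is [9], and we know of no other proof of its main theorem. From it we take the restriction to source components, and the plan of branching until $O(k)$ targets remain and then running an algorithm exponential in the number of targets, such as that of Dreyfus and Wagner [6]. The branching in [9] reclassifies vertices as having high or low degree after every step. Ours uses one fixed ordering. Alon and Gutner [1] earlier exploited degeneracy in a branching algorithm for Dominating Set. Orientations of low out-degree are also a familiar tool for approximating that problem; see [4].

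Kreutzer, Ossona de Mendez, Rabinovich and Siebertz [11] extended the branching of [9] to classes of directed bounded expansion. They take the diameter of the components as a second parameter, so their result does not imply item 1. Langer, Reidl, Rossmanith and Sikdar [12, Lemma 1] consider disjoint connected subgraphs with many neighbors in a given vertex set, in graphs excluding a topological minor. They bound the number of such subgraphs, whereas we need to bound the number of incidences.

The proof of Lemma 3 is Mader's classical induction [13], as presented in [3, Section 3.5]. The only change is to choose the branch vertices on one side.

## 2 Preliminaries

Undirected graphs are simple. Degrees, degeneracy and (topological) minors of a digraph refer to its underlying undirected graph. The *density* of a non-empty graph $G$ is $|E(G)|/|V(G)|$. For a connected vertex set $U$, the simple graph $G/U$ arises by contracting $U$ to one vertex.

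A graph is *$d$-degenerate* if each non-empty subgraph has a vertex of degree at most $d$. Repeatedly deleting a vertex of minimum degree then orders the vertices so that each has at most $d$ later neighbors.

**Topological Minors.** A *subdivision* of $F$ replaces the edges of $F$ by internally disjoint paths. The original vertices of $F$ are its *branch vertices*. A graph *excludes $F$ as a topological minor* if it contains no subdivision of $F$. We may assume throughout that $h\ge3$ and $d\geq 1$.

**Reaching Few Vertices.** Fix an instance $(D,r,T,k)$, and let $N=V\setminus(T\cup\{r\})$ be its set of *non-terminals*. A set $S\subseteq N$ *reaches* a vertex $x$ if $D[S\cup T\cup\{r\}]$ has a directed path from $r$ to $x$. A *solution* is a set of at most $k$ non-terminals that reaches every terminal. We recall the following classical algorithm together with its proof.

**Proposition 1** (Dreyfus and Wagner [6]). *Given $X\subseteq V$, one can decide in time $O^*(3^{|X|})$ whether some set of at most $k$ non-terminals reaches all of $X$.*

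*Proof.* Assume $X\ne\emptyset$. Give an arc weight $1$ if its head is in $N$, and weight $0$ otherwise. For $\emptyset\neq Z\subseteq X$, let $c(v,Z)$ be the least weight of an out-tree that is rooted at $v$ and contains $Z$. We must decide whether $c(r,X)\le k$. We have $c(v,\{z\})=\operatorname{dist}(v,z)$, and for $|Z|\ge2$,
$$c(v,Z)=\min_{u\in V,\ \emptyset\ne Z'\subsetneq Z}\ \operatorname{dist}(v,u)+c(u,Z')+c(u,Z\setminus Z').$$
For "$\le$", take the union of the path and the two trees. For "$\ge$", split an optimal tree at the deepest vertex $u$ whose subtree contains $Z$. There are at most $3^{|X|}$ pairs $(Z,Z')$. ∎

## 3 DST on sparse graphs

We first prove the main theorem. We then sharpen its dependence on $h$, and apply the same branching to minor free and degenerate graphs. The section ends with lower bounds.

### 3.1 DST on graphs excluding topological minors

A *source component* is a strongly connected component $C$ of $D[T]$ such that every arc entering $C$ comes from a non-terminal. A set $S\subseteq N$ *reaches* $C$ if it reaches one vertex of $C$, or equivalently all of them.

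The *incidence graph* $H$ is the bipartite graph with the non-terminals on one side and the source components on the other. A non-terminal $v$ is adjacent to $C$ if $D$ has an arc from $v$ into $C$.

**Observation 2.** *A set $S\subseteq N$ reaches all terminals if and only if it reaches all source components. In that case every source component is adjacent in $H$ to a vertex of $S$.*

*Proof.* Order the strongly connected components of $D[T]$ topologically. Each one that is not a source component receives an arc from $r$ or from an earlier component, so the first claim follows by induction. For the second, take the arc by which a path from $r$ enters the source component. ∎

The next two lemmas show that $H$ is sparse.

**Lemma 3.** *Let $F$ be a graph with $h$ vertices and $m$ edges. Let $G$ be a bipartite graph with sides $A$ and $B$ and density at least $2^mh$. Then $G$ contains a subdivision of $F$ with all branch vertices in $A$.*

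*Proof.* We use induction on $m$. If $m=0$, then $h|V(G)|\le|E(G)|\le|A||V(G)|$. Hence $|A|\ge h$, and any $h$ vertices of $A$ will do.

Let $m\ge1$ and $c=2^mh$. By passing to a densest component, we may assume that $G$ is connected. Choose a maximal connected vertex set $U$ such that $G/U$ has density at least $c$; a single vertex has this property. Let $W$ be the set of vertices outside $U$ with a neighbor in $U$. Since $G/U$ is connected and has an edge, $W\ne\emptyset$.

Suppose $w\in W$ has $\delta$ neighbors in $W$. Adding $w$ to $U$ removes one vertex and $\delta+1$ edges from $G/U$. By maximality, this takes the density below $c$. So $\delta+1>c$, that is, $\delta\ge c$. Therefore $G[W]$ has density at least $c/2$.

Pick an edge $xy$ of $F$. By induction, $G[W]$ contains a subdivision of $F-xy$ with all branch vertices in $A$. The branch vertices for $x$ and $y$ lie in $W$, so they can be joined by a path through $U$. This completes a subdivision of $F$. ∎

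**Lemma 4.** *If $D$ excludes $K_h$ as a topological minor, then $H$ contains no subdivision of $K_h$ with all branch vertices in $N$. Consequently, $H$ is $d$-degenerate for $d=2^{\binom h2+1}h$.*

*Proof.* Suppose $H$ contains such a subdivision. Each source component $C$ that it uses is an inner vertex of exactly one of its paths, and lies there between two non-terminals $u$ and $v$. Both have an arc into $C$, and $C$ is connected. So the underlying graph of $D$ has a $u$–$v$ path with all inner vertices in $C$. Replace each segment $uCv$ by such a path. The source components are disjoint from each other and from $N$, so we obtain a subdivision of $K_h$ in $D$, a contradiction.

A subgraph of $H$ with minimum degree above $d$ would have density above $2^{\binom h2}h$. By Lemma 3, it would contain the subdivision that we have just ruled out. ∎

We turn to the algorithm. For integers $a,b\ge1$, an *$(a,b)$-ordering* is an ordering of $V(H)$ in which every source component has at most $a$ later neighbors, and every non-terminal has at most $b$. The main theorem needs only the case $a=b$.

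**Lemma 5.** *Given an $(a,b)$-ordering, DST can be solved in time $O^*\big((e\,a(b+1)3^{b+1})^k\big)$.*

*Proof.* For $x\in V(H)$, let $L[x]$ consist of $x$ and its later neighbors. We run the following procedure, starting with $X=\emptyset$.

> **Search**$(X)$, where $X\subseteq V(H)$:
>
> 1. If $X$ contains more than $k$ non-terminals or more than $bk$ source components, return No.
> 2. If some source component is neither in $X$ nor adjacent to a member of $X$, pick one such component $C$. Call Search$(X\cup\{x\})$ for each $x\in L[C]$, and return Yes exactly when one of these calls does.
> 3. Otherwise, return Yes exactly when some set of at most $k$ non-terminals reaches all members of $X$.

In Step 2 the set $L[C]$ is disjoint from $X$, so $X$ grows with every call. Step 3 uses Proposition 1, with each component represented by one of its vertices.

**Correctness.** Suppose Step 3 returns Yes because of a set $S$. Every source component belongs to $X$ or receives an arc from a non-terminal in $X$. So $S$ reaches all source components, and it is a solution by Observation 2.

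Conversely, let $S$ be an inclusion-minimal solution. By minimality, $S$ reaches each of its own vertices. Put $X^*=\bigcup_{v\in S}L[v]$. This set consists of $S$ and at most $bk$ source components, and $S$ reaches all its members.

We show by downward induction on $|X|$ that Search$(X)$ returns Yes for every $X\subseteq X^*$. Step 1 does not reject $X$, and if Step 3 is executed, it accepts. If Step 2 picks $C$, then $C$ has a neighbor $v\in S$ by Observation 2. The later of $v$ and $C$ lies in both $L[C]$ and $L[v]$. Hence one of the recursive calls is made on a larger subset of $X^*$, and it returns Yes.

**Analysis.** Consider a call whose argument has $i$ non-terminals and $j$ source components. It arises from $i+j$ choices in Step 2. Of these, $j$ take the component $C$ itself, and $i$ take one of its at most $a$ later neighbors. For $i\le k$ and $j\le bk$, the number of such calls is therefore at most
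$$\binom{i+j}{i}a^i\le\binom{(b+1)k}{k}a^k\le\big(e\,a(b+1)\big)^k.$$
Since $i,j\le|V|$, there are polynomially many pairs $(i,j)$. Each call makes at most $|V|$ further calls, so those rejected in Step 1 add only a polynomial factor. Finally, Step 3 has $|X|\le(b+1)k$ and takes time $O^*(3^{(b+1)k})$. ∎

**Theorem 6.** *There is a function $f$ such that DST can be solved in time $O^*(f(h)^k)$ on digraphs excluding $K_h$ as a topological minor.*

*Proof.* By Lemma 4, $H$ is $d$-degenerate for $d=2^{\binom h2+1}h$. Compute $H$ and a $(d,d)$-ordering in polynomial time, and apply Lemma 5. This gives $f(h)=e\,d(d+1)3^{d+1}$. ∎

The algorithm is deterministic, and its polynomial factor does not depend on $h$. It need not even know $h$, since it can use the actual degeneracy of $H$.

### 3.2 The dependence on $h$

To improve $f$, we replace Lemma 3 by the standard route from connectivity to clique subdivisions (see [3, Section 7.2]). It uses two published theorems.

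- Every graph of average degree at least $4p$ has a $p$-connected subgraph (Mader [14]).
- In a $10\ell$-connected graph, for any $2\ell$ distinct vertices $s_1,t_1,\dots,s_\ell,t_\ell$, there are $\ell$ disjoint paths, the $i$-th of which joins $s_i$ to $t_i$ (Thomas and Wollan [16]).

**Theorem 7.** *DST can be solved in time $O^*(2^{O(h^2k)})$ on digraphs excluding $K_h$ as a topological minor.*

*Proof.* By Lemma 5, it suffices to show that $H$ is $20h^2$-degenerate. If it is not, it has a $5h^2$-connected subgraph $G$. This subgraph is bipartite with minimum degree at least $5h^2$. So in $G$ we can greedily choose distinct non-terminals $v_1,\dots,v_h$ and distinct source components $C_{ij}$, for $i\ne j$, with $C_{ij}$ adjacent to $v_i$.

The graph $G-\{v_1,\dots,v_h\}$ is $10\binom h2$-connected. Hence it has disjoint paths joining $C_{ij}$ to $C_{ji}$ for all $i<j$. Together with the edges $v_iC_{ij}$, they form a subdivision of $K_h$ with branch vertices $v_1,\dots,v_h$. This contradicts Lemma 4. ∎

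### 3.3 DST on degenerate and minor free graphs

The remaining algorithms for DST in [9] are also cases of Lemma 5.

**Theorem 8.** *If $D$ is $d$-degenerate and $D[T]$ is acyclic, then DST can be solved in time $O^*(2^{O(dk)})$.*

*Proof.* Every source component is a single vertex, so $H$ is a subgraph of the underlying graph of $D$. Hence it has a $(d,d)$-ordering. ∎

The next proof repeats a counting argument from [9]. It uses the fact that graphs excluding $K_h$ as a topological minor have density at most some integer $c=O(h^2)$ [2, 10].

**Theorem 9.** *Suppose that $D$ excludes $K_h$ as a minor, or that $D$ excludes $K_h$ as a topological minor and $D[T]$ is acyclic. Then DST can be solved in time $O^*(3^{hk}h^{O(k)})$.*

*Proof.* The graph $H$ is a minor of $D$ in the first case and a subgraph of $D$ in the second. In both cases it excludes $K_h$ as a topological minor. We claim that every non-empty subgraph $G$ of $H$ has a non-terminal of degree at most $h-2$ or a source component of degree at most $c(c+1)$. Repeatedly deleting such a vertex gives a $(c(c+1),h-2)$-ordering, and Lemma 5 then finishes the proof.

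Suppose $G$ has $p$ non-terminals, all of degree at least $h-1$, and $q\ge1$ source components. Delete the non-terminals one at a time, each time joining two non-adjacent neighbors of the deleted vertex. Such a pair exists, because the current graph is a topological minor of $H$ and so contains no $K_h$.

The final graph has $q$ vertices and $p$ edges, so $p\le cq$. Thus $G$ has at most $c(p+q)\le c(c+1)q$ edges, and the claim follows. ∎

### 3.4 Hardness of DST

We use the reduction of [9] that represents the elements of a Set Cover instance by cycles. We attach the sets to all cycles in the same order, which creates small edge cuts.

**Lemma 10.** *A Set Cover instance with $q\geq1$ elements and budget $k$ can be turned in polynomial time into an equivalent DST instance with the same $k$. Its digraph is $2$-degenerate and excludes $K_h$ as a topological minor for $h=\lceil\sqrt{8q}\,\rceil+3$.*

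*Proof.* Let the sets be $F_1,\dots,F_m$. Take a root $r$ with arcs to non-terminals $v_1,\dots,v_m$. For each element $u$, take a directed cycle of terminals $t_{u,0},\dots,t_{u,m}$, and add the arc $(v_i,t_{u,i})$ whenever $u\in F_i$. A set of non-terminals reaches all terminals exactly when the corresponding sets form a cover.

Delete the terminals $t_{u,i}$ in order of increasing $i$. Each has at most two remaining neighbors when it is deleted, and a star is left at the end. So $D$ is $2$-degenerate.

If $D$ contains a subdivision of $K_h$, then $D-r$ contains one of $K_{h-1}$. Its branch vertices have degree at least $h-2\ge4$, so they are non-terminals. Choose $i$ such that exactly $\lfloor(h-1)/2\rfloor$ of them are among $v_1,\dots,v_i$. In $D-r$, only $2q$ edges leave the set of all $v_j$ and $t_{u,j}$ with $j\le i$. But $\lfloor(h-1)^2/4\rfloor>2q$ edge-disjoint paths of the subdivision must leave this set, a contradiction. ∎

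**Theorem 11.** *DST is W[2]-hard on $2$-degenerate digraphs. Moreover, unless ETH fails, there are no functions $g(h)=o(h^2)$ and $g'(k)$ such that DST can be solved in time $O^*(2^{g(h)g'(k)})$ on digraphs excluding $K_h$ as a topological minor.*

*Proof.* The first claim follows from Lemma 10, since Set Cover is W[2]-hard [5].

Under ETH, there is an $\varepsilon>0$ such that 3-SAT with $s$ clauses cannot be solved in time $O(2^{\varepsilon s})$ [8]. We use the usual splitting of variables, as in [15]. Fix a constant $k$, and divide the variables into $k$ groups of size at most $\lceil3s/k\rceil$. Let the elements be the $s$ clauses and the $k$ groups. For every assignment to one group, form a set consisting of that group and the clauses that the assignment satisfies. Some $k$ of these sets form a cover exactly when the formula is satisfiable.

Lemma 10 gives a DST instance of size $2^{O(s/k)}s^{O(1)}$ with $h^2=\Theta(s)$. The assumed algorithm solves it in time $2^{o(s)+O(s/k)}$, where the constant in $O(s/k)$ does not depend on $k$. For large enough $k$, this is $O(2^{\varepsilon s})$. ∎

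## 4 Conclusions

The tractability of DST on digraphs excluding a topological minor needs no structure theorem. It follows from the degeneracy of one bipartite graph and a single branching rule. This view also separates two cases. Under ETH, the best exponent for excluded topological minors is quadratic in $h$, while a linear exponent suffices when the terminals induce an acyclic digraph.

Lemma 4 applies to any family of disjoint connected sets in place of the source components. It may therefore be useful for other problems in which such sets are contracted.
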